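# Design Principles for Reproducible Networks with Arbitrary Binding Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** **The components of a self-assembling system often accept some partners and reject others, without having their neighbors dictated in full. The Unigraphical Design Theorem of van der Kolk, Glover and Barabási determines whether components assemble into a unique network in two limits, where binding is either unrestricted or completely prescribed. Between these limits only a partial test and an exhaustive search have been available. Here we give necessary and sufficient conditions for unique assembly that hold for every design set, whatever its specificity and whether or not all its binding sites can be filled. The conditions can be checked in time polynomial in the number of node types and the logarithm of the number of nodes. They also show that the diversity–redundancy boundary does not survive beyond full specificity. With $M$ node types one can encode a unique network having $2^{M-1}$ structurally distinct nodes, and never more than $2^{M+O(\log M)}$. Partial specificity can therefore reduce exponentially the number of distinct components that reproducibility requires.**

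Many building blocks have a limited choice of partners. A terminal of an electronic component can be attached to different wires, and a rod in a construction set fits into any wheel but into no other rod. Such rules exclude most networks, yet they do not tell a component who its neighbors will be. When do they nevertheless leave a single outcome?

Van der Kolk, Glover and Barabási [1] formalized this question through the *design set*, which records the number of components of each type, their capacities and their binding rules. A design set is *unigraphical* if it admits exactly one network. Their Unigraphical Design Theorem characterizes this property for non-specific systems, where it builds on the theory of unigraphs [2–4], and for fully specific systems, where every node has a prescribed number of neighbors of every type.

All other design sets are *semi-specific*. For these, Ref. [1] offers a partial test and otherwise enumerates labeled networks by integer programming, a procedure that can take exponentially many steps. The test asks that the degree sequence be unigraphical and that every swap of two node types allowed by the binding rules leave the network unchanged. Read in this way, it can accept a system with several outcomes. Take six distinct nodes of capacity one, each compatible with its two neighbors around a hexagon. The only allowed swaps exchange the two ends of a dimer, so the test is passed, but the hexagon has two perfect matchings.

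Here we characterize all unigraphical design sets (Theorem 1) and show that they can be recognized in polynomial time without constructing the network (Theorem 2). We then use the characterization to find, to leading order, how few node types can encode a given number of distinct structural roles (Theorem 3). Precise statements and full proofs are in the Supplementary Information (SI).

## Formalizing Partial Specificity: The Flexible Bond

A design set $\mathcal D=(\boldsymbol N,\boldsymbol C,\boldsymbol O)$ provides $N_s$ nodes of each type $s=1,\dots,M$. A node of type $s$ has at most $C_s$ neighbors, of which at most $O_{st}$ have type $t$. The outcomes are the networks with the most links that obey these rules. They are the saturated networks whenever saturation is possible.

Partial specificity leaves two things undecided that full specificity fixes in advance. The first is the *link matrix*, which counts the links between each pair of types. The second is the *profile* of each node, which counts its neighbors of each type and its empty sites. For a given link matrix, the possible profiles of type $s$ have a simple description, and we derive from it an integer $\kappa_s$, the *flexibility* of the type. We have $\kappa_s\le1$ exactly when any two possible profiles differ by the placement of a single bond.

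Nodes with the same type and profile form a *cell*. Cells take over the role that types play in fully specific systems, but there is an important difference. The links between two types can involve several cells on either side, so one group of nodes can have parents of several kinds.

## Complete Unigraphical Design Theorem

Our main result states that a design set is unigraphical if and only if it passes four successive tests.

1. **Counts.** The link matrix is uniquely determined. The hexagon above fails here.
2. **Profiles.** Every type has $\kappa_s\le1$. Two identical nodes of capacity two, sharing four distinct caps that bind only to them, fail here. The link matrix is fixed, but the caps can be paired in three ways.
3. **Blocks.** The links between each pair of types form one of the few patterns in Table 1. These are essentially star forests, matchings, the 5-cycle and their complements. Six identical nodes of capacity two fail here.
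4. **Hierarchy.** The blocks can be directed so that each cell receives its structure from at most one block, without cycles. A single distinguished node may be tolerated, provided that its ancestors meet no other irregularity.

To illustrate the last test, consider four dimers, each made of an $a$-node and a $b$-node, together with one clip. If the clip binds a single $a$-node, all its positions are equivalent and the outcome is unique. If it binds one $a$-node and one $b$-node, it can sit on one dimer or bridge two.

The first test amounts to polynomially many weighted matching problems on $M$ vertices. The other three involve only $O(M^2)$ cells and blocks. The whole decision therefore takes time polynomial in the length of the design set, even when the network is exponentially larger than its description.

## Beyond the Diversity–Redundancy Boundary

The structural roles in a network are the orbits of its type-preserving automorphisms. If there are $N$ nodes and $N_O$ orbits, the diversity is $\varphi=(M-1)/(N-1)$ and the redundancy is $r=1-(N_O-1)/(N-1)$. Ref. [1] proves that fully specific unigraphical systems satisfy $\varphi+r=1$, that is, $N_O=M$. It also observes that most of the unigraphical systems in its data lie close to this line.

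This proximity is not forced by uniqueness. Consider the rule that a node may have at most one neighbor of each other type and none of its own. With suitable multiplicities and capacities, this rule assembles a unique tree on $N=2^{M-1}$ nodes, no two of which are interchangeable. Thus $r=0$ and $\varphi=(\log_2N)/(N-1)$, so $\varphi+r$ tends to zero. Twenty-one types suffice for more than a million distinct roles, whereas a fully specific design needs one type per role.

The characterization shows that this example is close to the limit. Every unigraphical design set satisfies
$$N_O\le (M+2)^4\,2^{M+1}.$$
The boundary for general design sets is therefore $M\ge\log_2N_O-O(\log\log N_O)$, and its leading term is attained.

## Discussion

The four conditions settle unique assembly for the whole design-set model. This tractability is not automatic: in the two-handed tile model, for example, verifying unique assembly is coNP-complete [5].

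Our argument draws on several earlier ideas. The decomposition into blocks and the $O$-graph come from Ref. [1], and the same arborescence structure underlies the classification of graphs identified by color refinement [6,7]. In those works the vertex partition is equitable, while here it need not be, and the numbers of neighbors are not given. Spreading links evenly over a class is the method of balanced realizations, developed for joint degree matrices [8,9]. Barrus and Donovan [10] characterized the neighborhood degree lists with a unique *labeled* realization, a stricter requirement than ours. Table 1 is extracted from Tyshkevich's classification of unigraphs [4]. The new ingredients are the flexibility criterion, the analysis of how irregular blocks interact, and the bound on the number of orbits.

Some questions remain open. Because saturation is not assumed, the theorem decides the first steps of a guided assembly protocol [1], but it does not cover later steps, which start from pre-existing bonds. Our two bounds on the largest possible $N_O$ differ by a polynomial factor in $M$. The results are theoretical, and we have not reanalyzed the data of Ref. [1].

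# Supplementary Information

## I. Design Sets

We first define the objects that appear in the theorem. Each definition assumes that the conditions concerning the earlier ones hold.

**Definition 1.** Let $\theta_s$ be the set of the $N_s\ge1$ nodes of type $s$. A simple graph on $\bigcup_s\theta_s$ is *admissible* if every node of type $s$ has degree at most $C_s$ and at most $O_{st}$ neighbors of type $t$. A *realization* is an admissible graph with the maximum number of edges. The design set is *unigraphical* if any two realizations are related by a type-preserving isomorphism.

This is the general definition in SI IV of Ref. [1]. We treat empty sites as an additional coordinate $t=0$, and put $\bar O_{s0}=C_s$ and $\bar O_{st}=\min(O_{st},N_t-\delta_{st})$ for $t\ge1$. A list of integers is *nearly regular* if its entries differ by at most one.

**Definition 2.** The *profile* of $v\in\theta_s$ is $x(v)=(x_0(v),\dots,x_M(v))$, where $x_0(v)=C_s-\deg v$ and $x_t(v)$ is the number of neighbors of type $t$. A *link matrix* is an integer array $(e_{st})$, with $1\le s\le M$ and $0\le t\le M$, such that
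$$0\le e_{st}\le N_s\bar O_{st},\qquad \sum_{t=0}^Me_{st}=N_sC_s,\qquad e_{st}=e_{ts}\ \ (t\ge1),\qquad e_{ss}\text{ is even}.$$
It is *optimal* if it minimizes $\sum_se_{s0}$.

Every admissible graph has the link matrix $e_{st}=\sum_{v\in\theta_s}x_t(v)$.

**Definition 3.** Suppose that $e$ is the only optimal link matrix. For $t\ne s$ let
$$\ell_{st}=\max\{0,\ e_{st}-(N_s-1)\bar O_{st}\},\qquad h_{st}=\min\{\bar O_{st},\ e_{st}\},$$
and let
$$\ell_{ss}=\max\Big\{0,\ e_{ss}-(N_s-1)\bar O_{ss},\ \frac{e_{ss}}2-\binom{N_s-1}2\Big\},\qquad h_{ss}=\min\Big\{\bar O_{ss},\ \frac{e_{ss}}2\Big\}.$$
With $w_{st}=h_{st}-\ell_{st}$, and with $t$ ranging over $0,\dots,M$, put
$$\alpha_s=C_s-\sum_t\ell_{st},\qquad\beta_s=\sum_th_{st}-C_s,\qquad\gamma_s=\sum_tw_{st}-\max_tw_{st}.$$
The *flexibility* of type $s$ is $\kappa_s=\min(\alpha_s,\beta_s,\gamma_s)$.

If all $\kappa_s\le1$, Lemma 3 below shows that all realizations have the same multiset of profiles in each type, and that each coordinate is nearly regular on each type. We then fix one assignment of these profiles to the nodes.

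**Definition 4.** A *cell* is a maximal set of nodes with the same type and profile. The *block* $\{s,t\}$, where $s,t\ge1$, consists of the pairs of nodes with types $s$ and $t$. A *state* of the block is a graph on these pairs with the degrees prescribed by the profiles. If more than half of the pairs are edges, we replace every state by its complement within the block. We write $L$ for the resulting number of edges.

We describe the states using two kinds of *items*.

- An *arrow* has a *head* $X$ and a *tail* $Y$, which are disjoint unions of cells with $|Y|\ge2$. Its states are the maps $f:X\to Y$ in which every *parent* $y\in Y$ has a prescribed number of *children* in $X$. These numbers are positive, nearly regular and constant on cells. The arrow is *proper* if $|X|>|Y|$. Otherwise it is a *bijection*, and either side may be chosen as its head.
- A *loop* has a head $X$, which is a union of cells with $|X|\ge4$, and no tail. Its states are either all perfect matchings on $X$, or all 5-cycles on $X$ with $|X|=5$.

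**Table 1. The permitted blocks.** Here $m=N_s\ge n=N_t$, and degrees are taken within the block.

| Block | Parameters | States |
|---|---|---|
| any | $L\le1$ or $n=1$ | a single state, giving no item |
| $s\ne t$ | $n\ge2$, $2\le L\le m$ | an arrow whose head and tail are the nodes of positive degree in $\theta_s$ and $\theta_t$, respectively |
| $s\ne t$ | $L=m+1$, $n\mid L$ | a hub $z\in\theta_s$ with range $\theta_t$, and an arrow with head $\theta_s\setminus\{z\}$ and tail $\theta_t$ |
| $s=t$ | $4\le2L\le n$ | a matching loop on the nodes of degree 1 |
| $s=t$ | $2L=n+1$ | a hub $z$ with range $\theta_s\setminus\{z\}$, and a matching loop on the $n-3$ remaining nodes (no item if $n=5$) |
| $s=t$ | $n=4$, $L=3$ | a path, given by a bijection between the nodes of degree 1 and those of degree 2 |
| $s=t$ | $n=L=5$ | a 5-cycle loop |

A *hub* is the only node of degree 2 in its type, so it forms a cell by itself. Its two neighbors can be any two nodes of its *range*, which has at least three nodes. The item listed with the hub describes the other edges once these neighbors have been chosen.

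If the ranges of the hubs are pairwise distinct cells, we fix the two neighbors of each hub and split them off from its range as a new cell. From then on, "cell" refers to this refined partition.

**Definition 5.** An item is *plain* if its head is a single cell. It is *marked* if its head consists of a cell with at least three nodes and one further node $z$, the *mark*, and its tail, if present, is a single cell. In both cases the largest cell of the head is the *body* of the item. A plain item is *uniform* if its tail is absent or is a single cell.

**Definition 6.** The *$O$-graph* has the cells as vertices, and an arc from each cell in the tail of an arrow to the body of that arrow. The *trace* of a marked arrow is the sequence of cells $c_1,c_2,\dots$ defined as follows. The cell $c_1$ is its tail, and as long as $c_i$ is the body of a uniform arrow, $c_{i+1}$ is the tail of that arrow.

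## II. Unigraphical Assembly

### II.1 The Complete Unigraphical Design Theorem

**Theorem 1 (Unigraphicality of Arbitrary Design Sets).** *A design set is unigraphical if and only if the following conditions hold.*

1. *There is exactly one optimal link matrix.*
2. *Every type has $\kappa_s\le1$.*
3. *Every block appears in Table 1, and the ranges of the hubs are pairwise distinct cells.*
4. *The heads of the bijections can be chosen so that*
   - *(a) every item is plain or marked;*
   - *(b) no cell is the body of two items, and the $O$-graph has no directed cycle;*
   - *(c) no trace contains the body of a non-uniform item, and the traces of different marked arrows are disjoint.*

We first develop the tools for Conditions 1–3, and then those for Condition 4.

### II.2 Link Matrices and Profiles

The first two lemmas adapt the balanced construction of Refs. [8,9].

**Lemma 1.** *(a) Prescribe degrees in $[0,|Y|]$ on a set $X$, and nearly regular degrees with the same sum on a disjoint set $Y$. Then some bipartite graph has these degrees. (b) For $0\le L\le\binom n2$ there is a nearly regular graph with $n$ nodes and $L$ edges.*

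*Proof.* (a) Arrange $Y$ in a circle, starting with the nodes of larger degree. Let each $x\in X$ in turn take the next $\deg x$ nodes of the circle.

(b) Take a graph with $L$ edges that minimizes the sum of squared degrees. If $\deg u\ge\deg v+2$, then $u$ has a neighbor $w\neq v$ that is not adjacent to $v$. Replacing $uw$ by $vw$ lowers the sum, a contradiction. ∎

Call an assignment of profiles *balanced* for $e$ if every profile of type $s$ has sum $C_s$, and every coordinate $x_t$ is nearly regular on $\theta_s$ with sum $e_{st}$.

**Lemma 2.** *Every link matrix has a balanced assignment, and every balanced assignment comes from an admissible graph. Hence the link matrices of the realizations are exactly the optimal ones.*

*Proof.* Deal $e_{s0}$ tokens of kind 0, then $e_{s1}$ tokens of kind 1, and so on, in cyclic order to the nodes of $\theta_s$. Each node receives $C_s$ tokens, and the resulting assignment is balanced. In any balanced assignment $x_t(v)\le\lceil e_{st}/N_s\rceil\le\bar O_{st}$, so Lemma 1 realizes each block. Finally, the number of edges is $\frac12\sum_s(N_sC_s-e_{s0})$. ∎

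**Lemma 3.** *Suppose that Condition 1 holds, and fix a type $s$.*

*(a) The profiles taken by nodes of type $s$ in realizations are exactly the elements of*
$$\mathcal P_s=\Big\{x\in\mathbb Z^{M+1}:\ \ell_{st}\le x_t\le h_{st}\text{ for all }t,\ \ \sum_tx_t=C_s\Big\}.$$

*(b) All realizations have the same multiset of profiles on $\theta_s$ if and only if $\kappa_s\le1$.*

*(c) In that case every coordinate is nearly regular on $\theta_s$. If $\theta_s$ has more than one cell, its cells (before any splitting by hubs) can be labeled $c_{st}$, with $t$ ranging over the non-constant coordinates, so that $x_t$ takes one value on $c_{st}$ and another on $\theta_s\setminus c_{st}$.*

*Proof.* (a) The bounds are necessary. The other $N_s-1$ nodes contribute between $0$ and $(N_s-1)\bar O_{st}$ to $e_{st}$, and they span $e_{ss}/2-x_s$ edges, a number between $0$ and $\binom{N_s-1}2$.

Conversely, give $x\in\mathcal P_s$ to a node $v$ and deal the remaining tokens cyclically to $\theta_s\setminus\{v\}$. The caps $\bar O_{st}$ are respected. Give the other types balanced profiles. Lemma 1(a) realizes every block $\{s,t\}$ with $t\ne s$, and the blocks not involving $s$ are realized as before.

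For the block $\{s,s\}$, take a nearly regular graph with $e_{ss}/2-x_s$ edges on $\theta_s\setminus\{v\}$, and join $v$ to $x_s$ nodes of lowest degree. The degrees on $\theta_s\setminus\{v\}$ are then nearly regular with sum $e_{ss}-x_s$. After relabeling, they are the dealt values.

(b) and (c). Suppose that $\kappa_s\le1$, and let $\mathbf 1_t$ denote a unit vector.

- If $\alpha_s=0$ or $\beta_s=0$, there is a single profile.
- If $\alpha_s=1$, every profile has the form $(\ell_{s0},\dots,\ell_{sM})+\mathbf 1_t$, and this profile occurs $e_{st}-N_s\ell_{st}$ times.
- If $\beta_s=1$, every profile has the form $(h_{s0},\dots,h_{sM})-\mathbf 1_t$, and this profile occurs $N_sh_{st}-e_{st}$ times.
- If $\gamma_s\le1$, then $\mathcal P_s$ has at most two elements, which differ by one in two coordinates. The sum of either coordinate determines their multiplicities.

In each case the multiset is determined and has the form stated in (c).

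Suppose now that $\kappa_s\ge2$. Then $\sum_tw_{st}=\alpha_s+\beta_s\ge4$ and $\gamma_s\ge2$. We can therefore divide the coordinates into two groups of total widths $W_1,W_2\ge2$. For the first group take a widest coordinate if its width is at least 2, and two coordinates of width 1 otherwise.

On $\mathcal P_s$, the sum of $x_t-\ell_{st}$ over the first group takes all integer values from $\max(0,\alpha_s-W_2)$ to $\min(\alpha_s,W_1)$. This interval has length $\min(\alpha_s,\beta_s,W_1,W_2)\ge2$. So there are $x,y\in\mathcal P_s$ with $\|x-y\|_1\ge4$.

If all realizations had the same multiset, then by (a) both $x$ and $y$ would occur in a balanced realization. They would differ by at most one in each coordinate. Choose $t,t'$ with $x_t-y_t=y_{t'}-x_{t'}=1$, and exchange these two coordinates between a node with profile $x$ and a node with profile $y$. The assignment remains balanced, so it is realized by Lemma 2. The two new profiles are at distance 2 from $x$ and from $y$, respectively, so neither of them equals $x$ or $y$. The multiset has changed, a contradiction. ∎

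### II.3 Blocks

A graph is a *unigraph* if its degree sequence determines it up to isomorphism. It is *split* if its nodes can be partitioned into a clique and an independent set. It is *decomposable* if its nodes can be partitioned into sets $A,B,H$, with $H\neq\emptyset$ and $A\cup B\ne\emptyset$, such that $A$ is a clique completely joined to $H$ and $B$ is an independent set with no edge to $H$.

**Lemma 4 (Tyshkevich 2000 [4]; see also [11], Theorems 3.2 and 3.3).** *Let $G$ be an indecomposable unigraph with at least two nodes.*

*If $G$ is not split, then $G$ or its complement is $C_5$, a perfect matching, the disjoint union of a perfect matching and a star with at least two leaves, or a graph with degrees $(2k+2,2,\dots,2)$ for some $k\ge1$.*

*If $G$ is split, its partition into a clique and an independent set is unique. The bipartite graph between the two parts, or its bipartite complement, has one of the following forms, with the parts in either order:*

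- *(i) a union of disjoint stars with all centers on one side;*
- *(ii) $q_1\ge2$ stars with $p\ge1$ leaves and $q_2\ge1$ stars with $p+1$ leaves, together with one extra node on the leaf side that is joined to the centers of the $q_1$ smaller stars;*
- *(iii) form (ii) with $q_1=2$, together with one extra node on the center side that is joined to all leaves of the stars.*

**Lemma 5.** *Suppose that Conditions 1 and 2 hold. The blocks in Table 1 have the states listed there. Every other block has two states that are not related by any type-preserving permutation.*

*Proof.* The listed states follow directly from the degrees, which are nearly regular on each type. Suppose that a block is not in the table and that all its states are equivalent.

*Case $s=t$.* We have $n+1<2L\le\binom n2$, so a state $G$ is a nearly regular unigraph with no isolated node and no node adjacent to all others.

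Suppose that $G$ has a partition $A,B,H$ as above, now allowing $H=\emptyset$. Then $A$ and $B$ are both nonempty. Some node of $A$ has a neighbor in $B$, and so has degree at least $|A|+|H|$. It also has a non-neighbor, which lies in $B$ and has degree at most $|A|-1$. Hence $H=\emptyset$, all degrees are $|A|-1$ or $|A|$, and $|A|,|B|\ge2$. Counting the edges between $A$ and $B$ gives $|B|(|A|-1)\le|A|$. This forces $|A|=|B|=2$, so $n=4$ and $L=3$, which is in the table.

Thus $G$ is indecomposable and not split. By Lemma 4 and near regularity, either $G=C_5$, or $G$ or its complement has at most $(n+1)/2$ edges. Both are excluded.

*Case $s\ne t$.* We have $m<L\le mn/2$, so $n\ge3$ and every node has both a neighbor and a non-neighbor on the other side. Add all edges inside $\theta_s$ to a state, and call the result $G$. In any graph with the degrees of $G$, the degree sums of $\theta_s$ and $\theta_t$ differ by $m(m-1)$. This forces $\theta_s$ to be a clique and $\theta_t$ to be independent. Hence $G$ is a unigraph.

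Suppose that $G$ is decomposable. As before, $A$ and $B$ are nonempty. If $v\in A\cap\theta_t$, then $H\subseteq\theta_s$, and a non-neighbor of $v$ in $\theta_s$ would lie in $B$ and be adjacent to $H$. So $A\subseteq\theta_s$. Every node of $\theta_s$ has a neighbor in $\theta_t$, and all neighbors of $B$ lie in $A$, so $B\subseteq\theta_t$.

Let $k=|H\cap\theta_t|$. If $k=0$, the nodes of $H$ would have no neighbor in $\theta_t$, so $k\ge1$. A node of $H\cap\theta_t$ has a non-neighbor in $\theta_s$, which lies in $H$ and has at most $k-1$ neighbors in $\theta_t$. A node of $A$ with a neighbor in $B$ has at least $k+1$ neighbors in $\theta_t$. This contradicts near regularity.

Thus the state or its complement, each of which has at least $L>m$ edges, has one of the forms in Lemma 4. Form (i) has at most $m$ edges. In form (iii) the center side has degrees $p+1$ and $2p+q_2(p+1)\ge p+3$, so it is not nearly regular. In form (ii) near regularity gives $q_1=2$, and the number of edges is one more than the size of the leaf side. Hence this number is $m+1=L$. The $n$ centers have equal degrees, so $n\mid L$, and the block is in the table after all. ∎

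A *configuration* is a choice of one state for every item. Let $\Gamma$ be the group of permutations that preserve every cell.

**Lemma 6.** *Conditions 1–3 are necessary for unigraphicality. When they hold, the design set is unigraphical if and only if $\Gamma$ is transitive on the configurations.*

*Proof.* The link matrix and the multisets of profiles are invariant under type-preserving isomorphisms. So Lemmas 2 and 3 give Conditions 1 and 2. Given these, every realization is isomorphic to one with the fixed assignment of profiles. Such realizations are obtained by choosing the states of the blocks independently, and isomorphisms between them preserve the unrefined cells. By Lemma 5, every block must be in Table 1.

A range has at least three nodes. If it properly contains a cell, the number of neighbors of the hub in that cell can be 1, and can also be 0 or 2. If two hubs have the same range, their pairs of neighbors can be equal or different. Either situation gives two non-isomorphic realizations, so Condition 3 is necessary.

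Under Condition 3, the permutations preserving the unrefined cells act transitively on the choices of neighbors for the hubs. The stabilizer of the fixed choice is $\Gamma$, and the realizations with that choice correspond to the configurations. ∎

### II.4 Overlaying Two Structures

The reason behind Condition 4 is that two independent structures on one cell can be overlaid in inequivalent ways. We identify a graph $R$ with its edge set and with its indicator function. Call $R$ *switchable* if there are distinct nodes $u_1,\dots,u_4$ with
$$\Delta(R)=R(u_1u_2)+R(u_3u_4)-R(u_1u_3)-R(u_2u_4)\ne0 .$$
For example, a disjoint union of cliques is switchable if some clique has at least two nodes inside it and at least two outside it.

A set of items *induces* a subset of a cell, or a graph on a cell, if this object is determined by their states through a rule that commutes with $\Gamma$.

**Lemma 7.** *(a) Let $S,S'$ be two nonempty proper subsets of a set $X$, or two switchable graphs on $X$. Then $|S\cap\pi S'|$ is not constant as $\pi$ ranges over the permutations of $X$.*

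*(b) If two disjoint sets of items both induce nonempty proper subsets of a cell, or both induce switchable graphs on it, then $\Gamma$ is not transitive on the configurations.*

*Proof.* (a) For subsets, choose $\pi$ so that $\pi S'$ contains some $u\in S$ and omits some $v\notin S$. Composing with the transposition $(u\,v)$ changes the overlap.

For graphs, relabel $S'$ so that the same four nodes show both graphs to be switchable. Put $g(\pi)=|S\cap\pi S'|$, $\sigma=(u_1\,u_4)$ and $\tau=(u_2\,u_3)$. In the alternating sum below, the contribution of every pair fixed by $\sigma$ or by $\tau$ cancels. The remaining pairs are $u_1u_2$, $u_3u_4$, $u_1u_3$ and $u_2u_4$, and they give
$$g(\mathrm{id})-g(\sigma)-g(\tau)+g(\sigma\tau)=\Delta(S)\,\Delta(S')\ne0 .$$

(b) Apply a permutation $\pi$ of the cell to the states of the second set of items only. The result is a configuration in which the two induced objects have overlap $|S\cap\pi S'|$. This number is invariant under $\Gamma$, and by (a) it is not constant. ∎

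The *pattern* of a loop is its state. The pattern of a proper arrow is the graph on its head that joins children of the same parent.

**Lemma 8.** *Let $R$ be the pattern of a loop or of a proper arrow, with head $X$.*

*(a) If $|X|\ge4$, then $R$ is switchable.*

*(b) Suppose that the tail is absent or is a single cell. Then $|X|\ge4$. For every $z\in X$, the neighbors of $z$ in $R$ form a nonempty proper subset of $X\setminus\{z\}$, and $R-z$ is switchable if $|X|\ge5$.*

*Proof.* For an arrow, $R$ is a union of at least two cliques of nearly regular sizes, the largest of which has at least two nodes. If the tail is a single cell, the cliques have a common size $b\ge2$, so $R-z$ has the same form. In such a graph on at least four nodes, at least two nodes lie outside the largest clique, so the graph is switchable.

For a matching, use two disjoint edges $u_1u_2$ and $u_3u_4$. For a 5-cycle, use a path $u_1u_2u_3u_4$. In (b), these can be chosen to avoid $z$. The remaining claims are immediate. ∎

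### II.5 Proof of Theorem 1

By Lemma 6 we may assume Conditions 1–3. We must show that $\Gamma$ is transitive on the configurations if and only if Condition 4 holds.

**($\Rightarrow$)** Assume that $\Gamma$ is transitive. We construct the required choice of heads in five steps. We use the following observation: if a union of cells $X$ with $|X|\ge4$ is neither a cell nor a cell plus one node, then it contains a union of cells $S$ with $2\le|S|\le|X|-2$.

*Step 1: single items.* Composing a state of an item with any permutation of its head gives another state. Suppose that the head of an arrow properly contains a cell $c$ and its tail properly contains a cell $c'$. By Lemma 7(a), the invariant $|c\cap f^{-1}(c')|$ is then not constant. So one side of every arrow is a single cell.

Now take a loop or a proper arrow whose head $X$ is not a cell. Its tail is absent or is a single cell, so $|X|\ge4$ and its pattern is switchable. If $X$ contained a set $S$ as in the observation, the clique on $S$ would be a switchable graph on $X$. By Lemma 7(a), the number of pattern edges inside $S$ would not be constant. Thus every loop and every proper arrow is plain or marked.

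*Step 2: ties.* Call a bijection between two single cells a *tie*. The ties form a forest on the cells. Indeed, the composition around a cycle of ties could be made any permutation of a cell with at least two nodes, while its number of fixed points is invariant. We call the components of this forest *classes*.

The cells of a class have equal size, and an induced subset or graph can be carried from one of them to another along the ties. So Lemma 7(b) also applies to objects on two cells of one class, provided that the connecting ties belong to neither set of items.

*Step 3: a provisional choice.* For each bijection that is not a tie, take its single-cell side as the head. Call it *reversible* if its tail is a cell plus one node. Items other than ties now have three properties.

- A non-uniform item induces a nonempty proper subset of its body. If the item is plain, take the children of one cell of its tail. If it is marked, take the neighbors of the mark in the pattern.
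- An item that is not reversible induces a switchable graph on its body, provided the body has at least four nodes. For loops and proper arrows this is Lemma 8. For bijections, take the clique on $f^{-1}(S)$, where $S$ is a subset of the tail as in the observation.
- The body of a uniform item has at least four nodes.

Suppose that two such items have their bodies in one class. By Lemma 7(b) and the first property, one of them is uniform. By the other two properties, the second is then reversible. In particular, no class contains the bodies of three such items.

*Step 4: reversals.* In every class $K$ that contains the bodies of a uniform non-tie item $U$ and of a reversible bijection $I$, exchange the head and tail of $I$. Now $I$ is a marked arrow with its tail in $K$, and its body has one node fewer than the cells of $K$. Let $\mathcal A(I)$ consist of $I$, $U$ and the ties on the path between the body of $U$ and the new tail of $I$. These items carry the pattern of $U$ to the head of $I$. By Lemma 8(b), $\mathcal A(I)$ induces a nonempty proper subset of the body of $I$. It also induces a switchable graph on that body if the body has at least four nodes. For every other non-tie item $J$, put $\mathcal A(J)=\{J\}$.

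Suppose that two non-tie items $I,J$ still have their bodies in one class. At least one of them, say $I$, has been reversed. The sets $\mathcal A(I)$ and $\mathcal A(J)$ are disjoint and contain no tie of this class. This is because their additional members come from classes with larger cells, and different reversed items use different classes. If $J$ is non-uniform, both sets induce nonempty proper subsets. If $J$ is uniform, the cells have at least four nodes and both sets induce switchable graphs. Each case contradicts Lemma 7(b).

Each class therefore contains the body of at most one non-tie item. Direct its ties away from that body, or away from an arbitrary cell if there is none. Now (a) holds, and no cell is the body of two items.

To exclude a directed cycle, follow the cell sizes along it. Ties preserve the size and form no cycle by themselves. Every other arrow that has not been reversed increases the size. A reversed arrow lowers it by one, but the preceding non-tie arrow on the cycle must be the corresponding $U$. That arrow takes a size $y\ge2$ to at least $2y$, and $2y-1>y$. The size would thus increase around the cycle, which is impossible. This proves (b).

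*Step 5: traces.* Let a marked arrow have mark $z$ and trace $c_1,c_2,\dots$. In each configuration, define the *pin* $p(c_1)$ to be the parent of $z$, and $p(c_{i+1})$ to be the parent of $p(c_i)$. The marked arrow, together with the arrows whose bodies are $c_1,\dots,c_{i-1}$, induces the nonempty proper subset $\{p(c_i)\}$ of $c_i$.

If $c_i$ were the body of a non-uniform item $J$, then $\mathcal A(J)$ would induce another such subset. The two sets of items are disjoint. Indeed, in the acyclic $O$-graph the bodies of the first set are proper descendants of $c_i$, while those of $\mathcal A(J)$ are $c_i$ or its ancestors. This contradicts Lemma 7(b).

If two traces met, take the first cell of one that lies on the other. Its two pins would be induced by disjoint sets of items, again contradicting Lemma 7(b). This proves (c).

**($\Leftarrow$)** Assume Condition 4 and take two configurations. By (c), each cell $c$ lies on at most one trace. If it lies on one, it has pins $p(c)$ and $p'(c)$ in the two configurations, defined as in Step 5.

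We construct $\pi\in\Gamma$ one cell at a time, in a topological order of the $O$-graph. On each cell $c$ we require that $\pi$ send $p(c)$ to $p'(c)$, if the pins exist. We also require that $\pi$ carry the first state of the item with body $c$, if there is one, to its second state. By (b) there is at most one such item. Marks form one-node cells and are fixed by $\pi$.

1. If $c$ is not a body, take any permutation of $c$ that respects the pins.
2. Let $c$ be the body of a loop. By (c), the head has a mark or a pin or neither, but not both. Two perfect matchings, or two 5-cycles, on the same set are isomorphic by a map that sends any given node to any given node. Choose such a map that fixes the mark or respects the pins.
3. Let $c$ be the body of an arrow with tail $Y$ and states $f,f'$. The map $\pi$ is already defined on $Y$ and preserves the prescribed numbers of children. So we can choose a bijection $f^{-1}(y)\to f'^{-1}(\pi y)$ for every $y\in Y$. If the arrow has a mark $z$, then $f(z)=p(Y)$ and $f'(z)=p'(Y)=\pi(p(Y))$, so the bijections can be chosen to fix $z$. If instead $c$ has a pin, the arrow is uniform by (c). Then $f(p(c))=p(Y)$ and $f'(p'(c))=p'(Y)$, so they can be chosen to send $p(c)$ to $p'(c)$.

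By (a) every item has a body, so $\pi$ carries the first configuration to the second. ∎

For a fully specific design set that can be saturated, Conditions 1 and 2 hold automatically. The cells are the types, there are no hubs, and every item is uniform. Condition 3 becomes the list of regular and biregular unigraphs, and Condition 4 asks for a forest of arborescences with loops only at the roots. This recovers the fully specific theorem of Ref. [1].

### II.6 Deciding Unigraphical Assembly

We use the following result of Edmonds and Johnson [12] (see also [13], Chapter 36). Consider an integer linear program with bounds on the variables, in which each column of the integer constraint matrix has absolute values summing to at most 2. Such a program can be solved in time polynomial in its binary length.

**Theorem 2 (Recognition).** *Whether a design set is unigraphical can be decided in time polynomial in the binary length of $(\boldsymbol N,\boldsymbol C,\boldsymbol O)$.*

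*Proof.* Put $y_{st}=y_{ts}=e_{st}$ for $1\le s<t$, and $y_{ss}=e_{ss}/2$. Link matrices correspond to the integer solutions of
$$2y_{ss}+\sum_{t\ne s}y_{st}\le N_sC_s,\qquad0\le y_{st}\le\min(N_s\bar O_{st},N_t\bar O_{ts}),\qquad0\le y_{ss}\le\lfloor N_s\bar O_{ss}/2\rfloor .$$
The optimal ones maximize $\sum_{s\le t}y_{st}$. For each pair $a\le b$, maximize $N^2\sum_{s\le t}y_{st}\pm y_{ab}$ with both signs. Since $y_{ab}<N^2$, this gives the largest and the smallest value of $y_{ab}$ over the optimal link matrices. Condition 1 holds exactly when these values agree for all pairs. Each of these programs has the form above.

Condition 2 is arithmetic. The proof of Lemma 3 gives the profiles and sizes of the cells, at most $M+1$ per type, and Condition 3 is read off from these and Table 1.

There are $O(M^2)$ cells and items, and we store each head and tail as a list of cells. Choose the heads as in Steps 2–4 of Sec. II.5, and test (a)–(c). If a step cannot be carried out or the test fails, the design set is not unigraphical, by the forward implication. Otherwise it is unigraphical, by the converse. ∎

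## III. The Diversity–Redundancy Boundary

**Theorem 3 (The Logarithmic Boundary).** *(a) For every $M\ge3$ there is a semi-specific unigraphical design set with $M$ types whose realization is a saturated tree with $N=N_O=2^{M-1}$.*

*(b) The realization of every unigraphical design set with $M$ types has $N_O\le(M+2)^4\,2^{M+1}$.*

*Proof of (a).* Let $N_1=1$ and $C_1=M-1$. For $s\ge2$ let $N_s=2^{s-2}$ and $C_s=M-s+1$. Let $O_{st}=1-\delta_{st}$.

A saturated realization is given by the binomial tree. Its nodes are the subsets of $\{2,\dots,M\}$. The empty set has type 1, and a nonempty set has the type of its largest element and is joined to the set obtained by deleting that element. All realizations are therefore saturated.

We show by induction on $s$ that, in any realization, each node of type $s$ has exactly one neighbor of each larger type and, if $s\ge2$, exactly one neighbor of smaller type. For $s=1$ this follows from saturation. For $s\ge2$, the induction hypothesis gives $\sum_{j<s}N_j=N_s$ edges from smaller types to $\theta_s$. A node of type $s$ has at most $M-s$ neighbors of larger type, so it needs at least one of these edges. Hence it has exactly one, and saturation gives the claim.

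Every node is therefore joined to the node of type 1 by a unique path of decreasing types, and each possible sequence of types occurs exactly once. This determines the graph. It also shows that every type-preserving automorphism fixes all nodes. ∎

*Proof of (b).* Fix a realization, its configuration, and a choice of heads satisfying Condition 4. Each type contains the range of at most one hub, so it has at most $M+2$ cells.

Call a cell *derived* if it is the body of an arrow. The *lineage* of a node $v$ is the sequence $v=v_0,v_1,\dots,v_k$ defined as follows. As long as $v_i$ lies in a derived cell, $v_{i+1}$ is its parent under the corresponding arrow. The cells of these nodes are distinct, and their list is the *address* of $v$.

*Step 1: each address accounts for few orbits.* In addition to the address of $v$, record which of the $v_i$ are pins. If the cell of $v_k$ is the body of a loop with a mark or a pin, also record whether $v_k$ is adjacent to that node in the loop. If $v_i$ is a pin and $i<k$, then $v_{i+1}$ is a pin. So each address has at most $2(k+2)\le2(M+1)^2$ records.

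Nodes $v,v'$ with the same address and record lie in one orbit. To see this, run the construction of ($\Leftarrow$) with two equal configurations, and require in addition that $\pi(v_i)=v_i'$ for all $i$.

If the cell of $v_k$ is not a body, this only requires that both or neither of $v_k,v_k'$ be its pin. If it is the body of a loop, we use the symmetry of a perfect matching or a 5-cycle. The automorphism group is transitive, and the stabilizer of a node is transitive on its neighbors and on the remaining nodes. For $i<k$, the bijection from the children of $v_{i+1}$ to those of $v_{i+1}'$ is arbitrary, except that it must fix a mark or a pin. Neither $v_i$ nor $v_i'$ is a mark, and both or neither is a pin, so we can send $v_i$ to $v_i'$. The resulting $\pi$ is an automorphism of the realization.

*Step 2: a tail contains all or none of the derived cells of its type.* Call a type *exceptional* if its own block is the four-node path in Table 1. This is the only arrow with both sides in one type. We prove the claim for a non-exceptional type $s$.

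Suppose first that $\theta_s$ contains the range of a hub. Before splitting, this range was the only cell of $\theta_s$ with more than one node. Every tail in $\theta_s$ then contains the whole range, and hence all derived cells.

Otherwise, by Lemma 3(c), the side in $\theta_s$ of an arrow from the block $\{s,t\}$ is $\theta_s$, $c_{st}$ or $\theta_s\setminus c_{st}$. Let the block $\{s,q\}$ have a tail that is a proper subset of $\theta_s$. It suffices to show that $c_{sq}$ and another cell $c_{sq'}$ cannot both be derived.

Suppose that they are the bodies of the arrows from the blocks $\{s,t\}$ and $\{s,t'\}$, respectively. Each block gives at most one arrow, so $q,t,t'$ are distinct. A head contains only one cell with more than one node, so the head containing $c_{sq}$ omits $c_{sq'}$. This head is thus neither $\theta_s$ nor $c_{st}$, so it is $\theta_s\setminus c_{st}$, and $t=q'$. Since $t'\neq q'$, the same argument shows that the head containing $c_{sq'}$ is $\theta_s\setminus c_{st'}$ and omits $c_{sq}$. Hence $t'=q$, a contradiction.

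*Step 3: counting addresses.* For non-exceptional types, write $s\to s'$ if some arrow has its head in $\theta_{s'}$ and a derived cell of $\theta_s$ in its tail. Along a cycle of this relation, Step 2 would place the body of each arrow in the tail of the next. That would be a directed cycle in the $O$-graph. So we can fix a linear order of the non-exceptional types that is compatible with the relation.

Given a lineage, let $j$ be the smallest index such that $v_j$ has an exceptional type or $j=k$. The address of $v_j$ is determined by the node $v_j$ in the first case and by its cell in the second. This leaves at most $\max(4,M+2)\le M+3$ possibilities per type.

The nodes $v_{j-1},\dots,v_0$ lie in derived cells of non-exceptional types. Their types are therefore strictly increasing, and the sequence of types is determined by a subset of $\{1,\dots,M\}$. For $i<j$, the cell of $v_i$ is the body of the only arrow between the types of $v_{i+1}$ and $v_i$. There are thus at most $M(M+3)2^M$ addresses, and Step 1 gives
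$$N_O\le2(M+1)^2\,M(M+3)\,2^M\le(M+2)^4\,2^{M+1}.\qquad∎$$
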